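\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,latexsym}

\def\D{{\bf D}}
\def\L{\mathcal{L}}

\begin{document}

\title{Sharp bounds for earthquakes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that an earthquake of the unit disk with Thurston norm $m$
induces a circle map with a $Ce^{m/2}$-quasiconformal extension, and
that this order of growth is attained. We also find the optimal
growth of the cross-ratio distortion. For unbounded measures we give
a necessary and sufficient condition for the earthquake to exist, and
we determine exactly which growth rates of the measure guarantee it.
\end{abstract}

\maketitle

\section{Introduction}

A {\it measured lamination} $\mu$ of the unit disk $\D$ is a positive
Radon measure on the space of hyperbolic geodesics whose support
consists of pairwise disjoint geodesics, the {\it leaves}. The leaves
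and the complementary {\it gaps} are the {\it strata} of $\mu$.
Sliding the strata to the left by the amounts that $\mu$ prescribes
gives an injective map $E_\mu:\D\to\D$. When $E_\mu$ is onto it is
called an {\it earthquake}, and it then extends to a homeomorphism
$h_\mu$ of the unit circle $S^1$. Thurston \cite{Th} proved that every
orientation preserving homeomorphism of $S^1$ arises in this way from
exactly one $\mu$.

\vskip .2 cm

For $S\subset\D$ let $\mu(S)$ be the mass of the leaves that meet $S$.
Let $\|\mu\|_\ell$ be the supremum of $\mu(I)$ over closed geodesic
arcs $I$ of length $\ell$. The {\it Thurston norm} is
$\|\mu\|=\|\mu\|_1$, and $\mu$ is {\it bounded} if this norm is
finite. The main theorem of \v Sari\'c's paper \cite{Sa2}, proved
earlier by other methods in \cite{Sa1}, \cite{GHL} and \cite{Hu},
says that $\mu$ is bounded if and only if $h_\mu$ is quasisymmetric.
We prove its optimal quantitative form. Let $K(h)$ be the least
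maximal dilatation of a quasiconformal extension of $h$ to $\D$.

\vskip .2 cm

\paragraph{\bf Theorem 1} {\it There is a universal constant $C$ such
that, for all $m>0$,}
$$
\frac1C\,(e^{m/2}-1)\ \leq\ \sup_{\|\mu\|\leq m}K(h_\mu)-1\ \leq\
C\,(e^{m/2}-1).
$$

\vskip .2 cm

Thus the largest distance $\frac12\log K$ that an earthquake of norm
at most $m$ travels in the universal Teichm\"uller space is
$m/4+O(1)$. We do not determine the best value of $C$.

\vskip .2 cm

The strongest earlier estimate known to us is due to Hu \cite{Hu},
following Gardiner, Hu and Lakic \cite{GHL}. Put
$cr(a,b,c,d)=\frac{(b-a)(d-c)}{(c-b)(d-a)}$, and let $\|h\|_{cr}$ be
the supremum of $|\log cr(h(Q))|$ over counterclockwise quadruples $Q$
with $cr(Q)=1$. Hu proved that
\begin{equation}\label{hu}
\|\mu\|/C\leq\|h_\mu\|_{cr}\leq C\|\mu\|.
\end{equation}
With the estimates of Beurling and Ahlfors \cite{BA} this gives
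$1+\|\mu\|/C\leq K(h_\mu)\leq e^{C\|\mu\|}$ for some universal $C$.
The lower bound has the right order, as the maps
$x\mapsto x|x|^{K-1}$ show, and Theorem 1 settles the upper bound.
Dilatation bounds also follow from the holomorphic motions of
\cite{Sa1} and of Epstein, Marden and Markovic \cite{EMM}. In
\cite{EMM} the exponential of half the mass already appears, as a
bound for the change of the distance between two leaves. Miyachi and
\v Sari\'c \cite{MS} identified the topology on bounded measures that
corresponds to the Teichm\"uller topology.

\vskip .2 cm

We also find the optimal constants in (\ref{hu}) for large norms. Let
$\ell_0=2\log(1+\sqrt2)=1.76\ldots$

\vskip .2 cm

\paragraph{\bf Theorem 2} {\it Let $0<\ell<\ell_0<\ell'$. There is a
constant $C=C(\ell,\ell')$ such that every earthquake $E_\mu$
satisfies
$\|\mu\|_\ell-C\leq\|h_\mu\|_{cr}\leq\|\mu\|_{\ell'}+C$. In
particular
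$$
\|\mu\|-C\leq\|h_\mu\|_{cr}\leq 2\|\mu\|+C
$$
with a universal $C$, and the coefficients $1$ and $2$ are best
possible.}

\vskip .2 cm

Even with Theorem 2, the linear bound for the Beurling--Ahlfors
extension \cite{Le} gives only $K(h_\mu)\leq Ce^{2\|\mu\|}$. To prove
Theorem 1 we use the discontinuous map $E_\mu$ itself as the
competitor in the length-area argument of Gr\"otzsch and
Teichm\"uller (compare \cite{RS}). Its jumps contribute a bilinear
term, which we bound by Schur's test. The main point is the choice of
the weight. A leaf splits the nearby mass into two parts $p$ and $q$,
and the weight is $e^{\min(p,q)}$.

\vskip .2 cm

We then drop the boundedness assumption. An unbounded $\mu$ need not
define an earthquake, and it can happen that $2\mu$ defines one while
$\mu$ does not \cite{GHL}. Hu and Su \cite{HS} gave a sufficient
growth condition. For shears on the Farey tessellation, \v Sari\'c
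\cite{Sa3} characterized homeomorphisms by the divergence of a series
along each chain of edges. We know of no earlier characterization for
measured laminations.

\vskip .2 cm

A leaf that misses $0$ has a left and a right endpoint as seen from
$0$. Its {\it shadow} is the arc of $S^1$ that it separates from $0$,
with the right endpoint included and the left endpoint excluded. For
$\xi\in S^1$, the leaves whose shadows contain $\xi$ form a nested
family $\L_\xi$. If $\L_\xi$ has infinite mass, let $g_\tau$ be the
leaf of $\L_\xi$ at which the mass counted from $0$ reaches $\tau$.
Let $u(\tau)>0$ and $v(\tau)\geq0$ be the Euclidean distances from
$\xi$ to the left and to the right endpoint of $g_\tau$.

\vskip .2 cm

\paragraph{\bf Theorem 3} {\it For an arbitrary measured lamination
$\mu$ the following are equivalent:}
\begin{enumerate}
\item[(i)] {\it $E_\mu$ is an earthquake;}
\item[(ii)] {\it for every $\xi\in S^1$ such that $\L_\xi$ has
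infinite mass,}
$$
\int_0^\infty\Big(\frac{e^{-\tau}}{u(\tau)}+e^{\tau}v(\tau)\Big)\,
d\tau=\infty .
$$
\end{enumerate}

\vskip .2 cm

The criterion yields an analogue of Lehto's condition for the Beltrami
equation. As in Theorem 1, the exponential of half the mass takes the
place of the dilatation. We write $d$ for the hyperbolic distance.

\vskip .2 cm

\paragraph{\bf Theorem 4} {\it For a nondecreasing function
$\omega:[0,\infty)\to[0,\infty)$ the following are equivalent:}
\begin{enumerate}
\item[(iii)] {\it $E_\mu$ is an earthquake whenever
$\mu(I)\leq\omega(d(0,I))$ for all geodesic arcs $I$ of length $1$;}
\item[(iv)] $\int_0^\infty e^{-\omega(t)/2}\,dt=\infty$.
\end{enumerate}

\vskip .2 cm

In terms of the Euclidean distance $\delta(I)$ from $I$ to $S^1$, the
bound $\mu(I)\leq2\log\log(1/\delta(I))+C$ near $S^1$ is therefore
sufficient, and no coefficient larger than $2$ is. The condition of
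\cite{HS} has this form with the coefficient $2/3$.

\section{Preliminaries}

We write $D(z,r)$ for the closed hyperbolic disk with center $z$ and
radius $r$. The value of $C$ may change from line to line. A {\it
half-plane model} is an orientation preserving isometry of $\D$ with
the upper half-plane, and $(-a,b)$ denotes the geodesic with endpoints
$-a$ and $b$. For $g=(-a,b)$ and $g'=(-a',b')$ with $0<a\leq a'$ and
$0<b\leq b'$,
\begin{equation}\label{dist}
\sinh d(iy,g)=\frac{|ab-y^2|}{y(a+b)},\qquad
\sinh^2\frac{d(g,g')}2=\frac{(a'-a)(b'-b)}{(a+b)(a'+b')}.
\end{equation}

\vskip .2 cm

\paragraph{\bf Definition 2.1} A {\it chain} is a linearly ordered set
of leaves in which the middle one of any three separates the other
two, and which contains every leaf that separates two of its members.
The earlier leaves lie {\it behind} a given leaf and the later ones
{\it beyond} it. If the initial segments of a chain have finite mass,
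its {\it parametrization by mass} is the nondecreasing map
$\tau\mapsto g_\tau$, $0<\tau<M\leq\infty$, that sends Lebesgue
measure to the restriction of $\mu$ to the chain. A leaf of positive
mass corresponds to an interval of parameters.

\vskip .2 cm

We recall the construction of $E=E_\mu$ from \cite{Th}, \cite{EpM} and
\cite{GHL}. Let $X_\tau\in sl_2(\mathbb R)$ generate the unit speed
translation along $g_\tau$ to the left as seen from behind. If
$g_\tau=(-a,b)$ and the side behind it is the one below it, then
$X_\tau$ acts on the boundary as the vector field
\begin{equation}\label{field}
\frac{(x+a)(x/b-1)}{1+a/b}\,\frac{\partial}{\partial x},
\end{equation}
where $b=\infty$ is allowed. Along a chain, $E$ is given by limits of
ordered products of such translations. In other words, on a stratum
preceded by mass $\tau$ it equals an isometry $A_\tau$, where
\begin{equation}\label{ode}
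\frac{d}{d\tau}A_\tau=A_\tau X_\tau=\tilde X_\tau A_\tau
\end{equation}
almost everywhere. Here $\tilde X_\tau$ is the generator for the image
leaf $\tilde g_\tau=A_\tau(g_\tau)$. On a leaf $g$ of positive mass we
may take $E$ to be any $A_\tau$ with $g_\tau=g$. This choice affects
neither $\tilde g=E(g)$ nor the boundary map. We use the following
standard properties, from the same sources.

\begin{enumerate}
\item[(a)] The geodesics $\tilde g$ are pairwise disjoint and depend
continuously on $g$. The map $E$ sends each side of $g$ into the
corresponding side of $\tilde g$.
\item[(b)] If a chain of mass $M>0$ has a first and a last leaf, then
$A_0^{-1}A_M$ is a translation to the left of length at least $M$,
whose axis weakly separates these two leaves.
\item[(c)] If an earthquake is the identity on a stratum, then its
boundary map fixes the ideal points of that stratum. It moves the
points of each complementary arc weakly counterclockwise within that
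arc.
\end{enumerate}

\vskip .2 cm

\paragraph{\bf Lemma 2.2} {\it Finitely many disjoint geodesics that
meet $D(z,1/4)$ are linearly ordered by separation. For either of the
two orders there is a half-plane model with $z=i$ in which they are
$(-a_j,b_j)$, $1\leq j\leq n$, with}
$$
\tfrac34\leq a_1\leq\dots\leq a_n\leq3,\qquad
\tfrac34\leq b_1\leq\dots\leq b_n\leq3 .
$$

\paragraph{\bf Proof} Choose one of the geodesics that has all the
others on one side. Rotate about $z=i$ so that it becomes
$(-a_1,a_1)$ and the others lie outside it. Then
$a_1\geq e^{-1/4}>3/4$. The set $\{|{\rm Re}\,z|\geq3/4\}$ is at
distance $\log2>1/4$ from $i$. Hence the other geodesics enclose the
first one, and they are nested. The function $(ab-1)/(a+b)$ increases
in both variables and equals $1/3>\sinh(1/4)$ at $(3/4,3)$. The upper
bounds now follow from (\ref{dist}). $\Box$

\vskip .2 cm

So the leaves that meet a disk $D$ of radius $1/4$ form a chain, and
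they all meet an arc in $D$ that joins the first leaf to the last. In
particular
$$
m(\mu):=\sup_z\mu(D(z,1/4))\leq\|\mu\|\leq2m(\mu).
$$
A measured lamination is {\it finite} if it has finitely many leaves.

\vskip .2 cm

\paragraph{\bf Lemma 2.3} {\it If $\mu$ is bounded, there are finite
measured laminations $\mu_n$ with $m(\mu_n)\leq\|\mu\|+1/n$ such that
$h_{\mu_n}\to h_\mu$ pointwise, after post-composition with suitable
isometries.}

\vskip .2 cm

\paragraph{\bf Proof} Bounded measures define earthquakes \cite{Th}.
By \cite[Lemma 3.2]{Sa2}, weak* convergence of measures with uniformly
bounded norms implies pointwise convergence of the suitably normalized
boundary maps. It is thus enough to arrange $\mu_n\to\mu$ weak*.

Let $\mu^R$ be the restriction of $\mu$ to the leaves that meet
$D(0,R)$, and let $M>0$ be its mass. Choose $N$ leaves independently
with law $\mu^R/M$ and give each the mass $M/N$. Almost surely these
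finite laminations converge weak* to $\mu^R$ as $N\to\infty$. In the
hyperboloid model, the geodesic with unit normal $y$ meets $D(z,1/4)$
exactly when $|\langle y,z\rangle|\leq\sinh(1/4)$. Slabs in
$\mathbb R^3$ form a Vapnik--Chervonenkis class, so the law of large
numbers holds uniformly over them \cite{VC}. Hence the masses of the
disks $D(z,1/4)$ converge uniformly in $z$. A diagonal sequence with
$R\to\infty$ has the required properties. $\Box$

\section{The length-area estimate}

In this section $\mu\neq0$ is finite, $m=m(\mu)$ and $r=1/8$.

\vskip .2 cm

Let $g$ be a leaf of mass $w$ with adjacent gaps $G$ and $G'$. Let
$T^\sigma$ be the translation of length $\sigma$ along $g$, to the
left as seen from $G$, so that $E|_{G'}=E|_G\circ T^w$. Let $Z$ be the
disjoint union of the strips $g\times[0,w]$ over all leaves, with the
product of hyperbolic length and $d\sigma$ as its measure. (This is
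the flat part of Thurston's grafted surface.) Define
$\pi_0,\pi_1:Z\to\D$ by
$$
\pi_0(x,\sigma)=x,\qquad\pi_1(x,\sigma)=E|_G(T^\sigma x).
$$
Thus $\sigma\mapsto\pi_1(x,\sigma)$ is the unit speed path along
$\tilde g$ that fills the jump of $E$ at $x$.

\vskip .2 cm

A point $z=(x,\sigma)$ splits $\mu(D(x,r))$ into two parts. The part
$p(z)$ is $\sigma$ plus the mass of the leaves that meet $D(x,r)$ on
the side of $G$. The part $q(z)$ is $w-\sigma$ plus the mass of those
on the side of $G'$. Put
$$
\theta(z)=e^{\min(p(z),q(z))}.
$$
Exchanging $G$ and $G'$ only replaces $\sigma$ by $w-\sigma$ and
exchanges $p$ and $q$.

\vskip .2 cm

\paragraph{\bf Lemma 3.1} {\it There is a universal $C$ such that, for
every disk $D$ of radius $r$,}
$$
\int_{\pi_0^{-1}(D)}\theta\leq C(e^{m/2}-1),\qquad
\int_{\pi_1^{-1}(D)}\frac1\theta\leq C\min(1,m).
$$

\paragraph{\bf Proof} For the first inequality, parametrize by mass
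the chain of leaves that meet the concentric disk of radius $2r$. Its
mass $M$ is at most $m$. At a point of $\pi_0^{-1}(D)$ with parameter
$\tau$ we have $\min(p,q)\leq\min(\tau,M-\tau)$. Each leaf meets $D$
in length at most $2r$, so the integral is at most $4r(e^{M/2}-1)$.

\vskip .2 cm

For the second inequality, let $l_1,\dots,l_n$ be the leaves whose
images meet $D$. By (a) they form a chain, and we put their images in
the position $(-a_j,b_j)$ of Lemma 2.2. Let $t_j$ be the total mass of
$l_1,\dots,l_j$, with $t_0=0$, and let $M=t_n$. We label $p$ and $q$
so that $q$ is the part that lies beyond.

The path
$$
\gamma_j(s)=\frac{b_je^{-s}-a_je^{s}+i(a_j+b_j)}{2\cosh s}
$$
runs along $\tilde l_j$ to the left with unit speed. Put
$\delta_j=(a_{j+1}-a_j)+(b_{j+1}-b_j)$. The points $\gamma_j(s)$ and
$\gamma_{j+1}(s)$ are at Euclidean distance at most $\delta_j$, and
their heights are at least $3/(4\cosh s)$. Hence
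\begin{equation}\label{step}
d(\gamma_j(s),\gamma_{j+1}(s))\leq\tfrac43\,\delta_j\cosh s .
\end{equation}
Let $\nu$ be the measure on $[0,M]$ with mass $5\delta_j$ at $t_j$ for
$1\leq j<n$. Its total mass is at most $23$.

\vskip .2 cm

Let $z=(x,\sigma)\in\pi_1^{-1}(D)$ have parameter
$\tau\in[t_{k-1},t_k]$ and $x\in l_k$. Then
$\pi_1(z)=A_\tau x=\gamma_k(s_0)$ for some $s_0$. This point has
height at least $e^{-r}$, so $\frac43\cosh s_0\leq4e^{r}<5$. For
$j\geq k$ put
$$
x_j=A_t^{-1}\big(\gamma_j(s_0+t-\tau)\big)\in l_j,\qquad
t\in[t_{j-1},t_j].
$$
By (\ref{ode}) the point $x_j$ does not depend on $t$, and $x_k=x$.
Computing both $x_j$ and $x_{j+1}$ with $t=t_j$ and using
(\ref{step}), we get $d(x_j,x_{j+1})\leq5\delta_je^{t_j-\tau}$.
Therefore
$$
d(x,g_t)\leq\int_{[\tau,t]}e^{s-\tau}\,d\nu(s),\qquad\tau\leq t\leq M.
$$
If the right side is at most $r$, then $q(z)\geq t-\tau$. Equivalently,
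\begin{equation}\label{exit}
\int_{[\tau,t]}e^{s}\,d\nu(s)>re^\tau\qquad
\mbox{whenever }\ \tau+q(z)<t\leq M.
\end{equation}
With $N(t)=\int_{[0,t]}e^s\,d\nu(s)$, this gives
$$
e^{-q(z)}=\int_{\tau+q(z)}^\infty e^{\tau-t}\,dt\leq
e^{\tau-M}+\int_0^Me^{\tau-t}\,{\bf 1}_{\{re^\tau<N(t)\}}\,dt .
$$
The right side depends only on $\tau$. By Fubini's theorem its
integral over $0\leq\tau\leq M$ is at most
$$
1+\frac1r\int_0^\infty e^{-t}N(t)\,dt=1+\frac{\nu([0,M])}r\leq185 .
$$
For each $\tau$, the points $x\in g_\tau$ with $A_\tau x\in D$ fill an
arc of length at most $2r$. So the integral of $e^{-q}$ over
$\pi_1^{-1}(D)$ is bounded by a universal constant. Reversing the
chain gives the same bound for $e^{-p}$, and
$1/\theta\leq e^{-p}+e^{-q}$.

\vskip .2 cm

Finally let $m\leq1$. Since $q\leq m$, (\ref{exit}) shows that every
interval $[\tau,\tau+2m]\subset[0,M]$ has $\nu$-mass at least
$re^{-2}$. The number of disjoint such intervals is bounded, so
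$M\leq Cm$. As $\theta\geq1$, the integral is at most $2rM\leq Cm$.
$\Box$

\vskip .2 cm

We use Teichm\"uller's theorem for polygons in the following form (see
\cite{RS}, \cite{St}). Let $P\subset S^1$ be a finite set with at
least four points. Let $K$ be the least maximal dilatation of a
quasiconformal self-map of $\D$ that agrees with $h=h_\mu$ on $P$, and
assume $K>1$. Then there are holomorphic quadratic differentials
$\varphi$ and $\psi$ on $\D$ in whose natural parameters the extremal
map $F$ is $(s,\eta)\mapsto(Ks,\eta)$. They extend by reflection to
the sphere, with at most simple poles in $P$ and in $h(P)$
respectively. All but finitely many horizontal trajectories $\alpha$
of $\varphi$ join two arcs of $S^1\setminus P$. The trajectory
$F(\alpha)$ has the least $\psi$-length among paths that join the
corresponding arcs of $S^1\setminus h(P)$, because its double is a
closed trajectory on the punctured sphere.

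\vskip .2 cm

\paragraph{\bf Proposition 3.2} {\it There is a universal $C$ such
that every finite $\mu$ satisfies}
$$
\sqrt{K(h_\mu)}\leq1+C\sqrt{\min(1,m)\,(e^{m/2}-1)} .
$$

\paragraph{\bf Proof} Let $P$ increase to a dense subset of $S^1$. By
compactness of normalized quasiconformal maps, it is enough to prove
the bound for the number $K$ above. Normalize $\int|\varphi|=1$, so
that $\int|\psi|=K$. Let $\rho$ be the hyperbolic density and $dA$ the
hyperbolic area, and put
$$
f_0=\frac{\sqrt{|\varphi|}}{\rho},\qquad
f_1=\frac{\sqrt{|\psi|/K}}{\rho},\qquad\mbox{so that}\quad
\int_\D f_0^2\,dA=\int_\D f_1^2\,dA=1 .
$$

Almost every horizontal trajectory $\alpha$ of $\varphi$ avoids the
endpoints of the leaves and, being analytic, meets the leaves in
finitely many points. Filling the jumps of $E(\alpha)$ gives a path
that joins the same two boundary arcs as $F(\alpha)$. Its
$\psi$-length is therefore at least $K$ times the $\varphi$-length of
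$\alpha$. With $ds$ the hyperbolic length, this reads
$$
\sqrt K\int_\alpha f_0\,ds\leq\int_\alpha f_1\circ E\,ds+
\sum_g\sum_{x\in\alpha\cap g}\int_0^{\mu(\{g\})}
f_1(\pi_1(x,\sigma))\,d\sigma .
$$
We integrate against the transverse measure $|d\eta|$ of the
trajectories. We have $ds\,|d\eta|=f_0\,dA$ in the first two terms,
and $|d\eta|\leq f_0\,ds$ along each leaf. Hence
\begin{equation}\label{la}
\sqrt K\leq\int_\D f_0\,(f_1\circ E)\,dA+
\int_Z(f_0\circ\pi_0)(f_1\circ\pi_1).
\end{equation}
The first integral is at most $1$ because $E$ preserves area. The
square of the second is at most
$$
\int_Z(f_0\circ\pi_0)^2\,\theta\ \cdot\
\int_Z(f_1\circ\pi_1)^2\,\theta^{-1}.
$$
The mean value inequality for holomorphic functions, applied after
moving $x$ to $0$, gives $f_k(x)^2\leq C\int_{D(x,r)}f_k^2\,dA$ for
$k=0,1$. By Fubini's theorem and Lemma 3.1,
$$
\int_Z(f_0\circ\pi_0)^2\,\theta\leq
C\int_\D f_0(y)^2\Big(\int_{\pi_0^{-1}(D(y,r))}\theta\Big)dA(y)
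\leq C(e^{m/2}-1).
$$
In the same way the other factor is at most $C\min(1,m)$. $\Box$

\section{Infinite chains}

Consider a chain of infinite mass, parametrized by mass. We say that
it is in {\it standard position} in a half-plane model if, for large
$\tau$, we have $g_\tau=(-a(\tau),b(\tau))$ with $0<a<\infty$ and
$0<b\leq\infty$, and the boundary point $0$ is behind $g_\tau$. Since
$\mu$ is locally finite, $a$ and $b$ increase to $\infty$. Put
$$
\alpha(\tau)=e^{-\tau}a(\tau),\qquad\beta(\tau)=e^\tau/b(\tau),
$$
and write $A_\tau(x)=B_\tau(e^{-\tau}x)$. Then $\tilde g_\tau$ has
endpoints $B_\tau(-\alpha)$ and $B_\tau(1/\beta)$, and (\ref{field})
and (\ref{ode}) give
\begin{equation}\label{gauge}
\frac d{d\tau}B_\tau=B_\tau Y_\tau,\qquad
Y_\tau=\frac1{1+\alpha\beta}
\begin{pmatrix}\alpha\beta&-\alpha\\-\beta&-\alpha\beta\end{pmatrix}.
\end{equation}
The next statement is a limit circle criterion in the sense of Weyl.
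Its proof is an asymptotic integration of Levinson's type.

\vskip .2 cm

\paragraph{\bf Proposition 4.1} {\it The image leaves $\tilde g_\tau$
converge to a geodesic as $\tau\to\infty$ if and only if there is a
half-plane model in which the chain is in standard position and
$\int^\infty(\alpha+\beta)\,d\tau<\infty$.}

\vskip .2 cm

\paragraph{\bf Proof} Suppose that the integral is finite. The entries
of $Y_\tau$ are at most $\alpha+\beta$ in absolute value, so $B_\tau$
converges in $SL_2(\mathbb R)$ to some $B$. Along a sequence on which
$\alpha+\beta\to0$, the leaves $\tilde g_\tau$ converge to the
geodesic with endpoints $B(0)$ and $B(\infty)$. They are nested, so
the whole family converges.

\vskip .2 cm

Conversely, suppose that the image leaves converge. Choose a
half-plane model of the target in which $\tilde g_\tau$ has left
endpoint $c(\tau)$ and right endpoint $1/w(\tau)$, where $c,w\geq0$
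decrease to $0$. After shifting $\tau$ we may assume that
$c,w\leq1/2$ for $\tau\geq0$. For a boundary point $x$, by
(\ref{field}) and (\ref{ode}), the functions $\zeta=A_\tau(x)$ and
$\eta=1/A_\tau(x)$ solve
\begin{equation}\label{ric}
\zeta'=-\frac{(\zeta-c)(1-w\zeta)}{1-cw},\qquad
\eta'=-\frac{(w-\eta)(1-c\eta)}{1-cw}.
\end{equation}
We select one solution of each equation, for two different points $x$.

Let $\zeta$ be the solution with $\zeta(0)=1$. It is the orbit of a
point that lies behind all $g_\tau$ with $\tau\geq0$. So
$c<\zeta<1/w$, and $\zeta$ decreases. For the second equation, the
region $0\leq\eta\leq w(\tau)$ is invariant in backward time because
$w$ is nonincreasing. A subsequential limit of the solutions with
$\eta(T)=0$, as $T\to\infty$, is a solution $\eta$ with
$0\leq\eta\leq w$ for all $\tau\geq0$. Now (\ref{ric}) gives
$-\zeta'\geq(\zeta-c)/2$ and $-\eta'\geq(w-\eta)/2$. Therefore
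\begin{equation}\label{int}
\int_0^\infty(\zeta-c)\,d\tau<\infty,\qquad
\int_0^\infty(w-\eta)\,d\tau<\infty .
\end{equation}

Choose the half-plane model of the source in which $\zeta=A_\tau(0)$
and $1/\eta=A_\tau(\infty)$. Since $\zeta\eta\leq1/2$,
$$
A_\tau(x)=\frac{kx+\zeta}{k\eta x+1}
$$
for some $k=k(\tau)>0$. The derivative of this map at $x=0$ is
$k(1-\zeta\eta)$. Differentiating the first equation of (\ref{ric})
with respect to $x$, we get
$$
\frac d{d\tau}\log\big(k(1-\zeta\eta)\big)=
-1+\frac{2w(\zeta-c)}{1-cw}.
$$
By (\ref{int}), $ke^\tau$ stays between two positive constants.
Solving $A_\tau(-a)=c$ and $A_\tau(b)=1/w$ gives
$$
a=\frac{\zeta-c}{k(1-c\eta)},\qquad
\frac1b=\frac{k(w-\eta)}{1-w\zeta}.
$$
So the chain is in standard position, $\alpha$ is comparable to
$\zeta-c$, and $\beta$ is comparable to $w-\eta$. Both are integrable
by (\ref{int}). $\Box$

\vskip .2 cm

One family of examples proves the sharpness of Theorems 1 and 4. Let
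$\lambda\geq0$ be a nondecreasing $\frac12$-Lipschitz function on
$\mathbb R$ or on a half-line $[\tau_0,\infty)$. Let $\mu_\lambda$ be
the measured lamination with mass $d\tau$ on the leaves
$$
g_\tau=(-a(\tau),b(\tau))=
\big(-e^{\tau-\lambda(\tau)},\,e^{\tau+\lambda(\tau)}\big).
$$
Equation (\ref{gauge}) holds for it with $\alpha=\beta=e^{-\lambda}$.

\vskip .2 cm

\paragraph{\bf Lemma 4.2} {\it If $I$ is a geodesic arc of length $1$
and $g_\tau$ is the last leaf that meets $I$, then
$\mu_\lambda(I)\leq2\lambda(\tau)+2$.}

\vskip .2 cm

\paragraph{\bf Proof} Let $g_\sigma$ be the first leaf that meets $I$.
We may assume that $\tau-\sigma\geq2$. Then $a(\tau)\geq2a(\sigma)$
and $b(\tau)\geq2b(\sigma)$. Since $a\leq b$, (\ref{dist}) gives
$\sinh^2(1/2)\geq a(\tau)/(16\,b(\sigma))$. As $16\sinh^2(1/2)<e^2$,
we obtain $\tau-\sigma\leq\lambda(\tau)+\lambda(\sigma)+2$. $\Box$

\section{Proofs of theorems}

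\paragraph{\bf Proof of Theorem 1} Square the inequality of
Proposition 3.2, treating $m(\mu)\leq1$ and $m(\mu)\geq1$ separately.
This gives $K(h_\mu)-1\leq C(e^{m(\mu)/2}-1)$ for finite $\mu$. For
bounded $\mu$ take the sequence $\mu_n$ of Lemma 2.3. Compactness of
quasiconformal maps gives $K(h_\mu)\leq\liminf K(h_{\mu_n})$, and the
upper bound follows.

\vskip .2 cm

For $m\leq6$ the lower bound follows from the inequality
$K(h_\mu)\geq1+\|\mu\|/C$ recalled in the Introduction, applied to one
leaf of mass $m$. For $m>6$ take $\mu=\mu_\lambda$ with the constant
function $\lambda=m/2-1$ on $\mathbb R$. By Lemma 4.2,
$\|\mu\|\leq m$. The matrix $Y$ in (\ref{gauge}) is constant, with
eigenvalues $\pm\epsilon/2$, where
$$
\epsilon=\frac{2}{\sqrt{1+e^{2\lambda}}}\leq2e^{-\lambda}.
$$
Normalize so that $B_\tau=\exp(\tau Y)$. The formula for the endpoints
of $\tilde g_\tau$ shows that $h_\mu(e^\tau x)=\exp(\tau Y)(h_\mu(x))$.
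After post-composition with an isometry we thus have
$h_\mu(x)=x^\epsilon$ for $x\geq0$. By Mori's theorem, $h_\mu$ is
locally H\"older continuous with exponent $1/K(h_\mu)$. Hence
$K(h_\mu)\geq1/\epsilon\geq e^{m/2}/(2e)$. $\Box$

\vskip .4 cm

\paragraph{\bf Proof of Theorem 2} Write $h=h_\mu$. For disjoint
closed arcs $J_1,J_2\subset S^1$ let $d(J_1,J_2)$ be the distance
between the half-planes that they span. A cyclic shift of a quadruple
inverts its cross-ratio, and $\sinh(\ell_0/2)=1$. So (\ref{dist})
gives
\begin{equation}\label{cr}
\|h\|_{cr}=\sup_{d(J_1,J_2)=\ell_0}2\log\sinh\frac{d(hJ_1,hJ_2)}2 .
\end{equation}
Note that $2\log\sinh(t/2)$ is at most $t$, and is at least $t-2$ for
$t\geq2$.

\vskip .2 cm

We prove the upper bound. Let $d(J_1,J_2)=\ell_0$. Extend the common
perpendicular of the two half-planes equally at both ends, to an arc
$[z_1,z_2]$ of length $\ell'$. Seen from $z_k$, the arc $J_k$ subtends
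an angle $\pi+\delta$, where $\delta>0$ depends only on $\ell'$.
Normalize for the moment so that $z_k=0$ and $E$ is the identity on
the stratum of $z_k$. By (c), $h$ moves each point counterclockwise by
at most $\pi$. So $hJ_k$ subtends an angle at least $\delta$ at
$E(z_k)$, and $E(z_k)$ is within a distance $C$ of the half-plane
spanned by $hJ_k$. The image of $[z_1,z_2]$ with its jumps filled has
length at most $\ell'+\|\mu\|_{\ell'}$. Thus
$d(hJ_1,hJ_2)\leq\|\mu\|_{\ell'}+C$.

\vskip .2 cm

We prove the lower bound. Let $I$ be an arc of length $\ell$ with
$M=\mu(I)>0$. We may assume that its midpoint is $0$. The leaves that
meet $I$ form a chain. Let $[x_1,y_1]$ be the counterclockwise arc of
$S^1$ behind its first leaf, and $[x_2,y_2]$ the one beyond its last
leaf. Both leaves meet $D(0,\ell/2)$ and their distance is at most
$\ell<\ell_0$. By compactness there is $\delta=\delta(\ell)>0$ such
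that both arcs are longer than $\delta$, and the shortened arcs
$J_k=[x_ke^{i\delta},y_k]$ satisfy $d(J_1,J_2)\leq\ell_0$.

Normalize $A_0=id$ and put $T=A_M$. By (c), $hJ_1\subset J_1$ and
$hJ_2\subset TJ_2$. By (b), $T$ has translation length at least $M$,
its repelling fixed point lies in $[y_1,x_2]$, and its attracting
fixed point lies in $[y_2,x_1]$. Hence $J_2$ is at angular distance at
least $\delta$ from the repelling point, $J_1$ is at least that far
from the attracting point, and so are the two points from each other.
There is therefore a half-plane model with these points at $0$ and
$\infty$ in which
$$
J_1\subset\{|x|\leq C\},\qquad J_2\subset\{|x|\geq1/C\},\qquad
TJ_2\subset\{|x|\geq e^M/C\},
$$
where $C=C(\ell)$. So $d(hJ_1,hJ_2)\geq M-2\log C$. This remains true
when we shrink the arcs until $d(J_1,J_2)=\ell_0$, and (\ref{cr})
gives the lower bound.

\vskip .2 cm

Finally take $\ell=1$ and $\ell'=2$, and use
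$\|\mu\|_2\leq2\|\mu\|$. For a single leaf $\|\mu\|_2=\|\mu\|$, so
$\|h\|_{cr}\leq\|\mu\|+C$. For two leaves of equal mass at distance
$3/2$ we have $\|\mu\|_{3/2}=2\|\mu\|$, so
$\|h\|_{cr}\geq2\|\mu\|-C$. $\Box$

\vskip .4 cm

\paragraph{\bf Proof of Theorem 3} Let $\L_\xi$ have infinite mass. It
is in standard position in any half-plane model with $\xi=\infty$. For
large $\tau$, the function $1/u$ is comparable to $a$ and $v$ is
comparable to $1/b$. So the integral in (ii) is finite exactly when
$\int^\infty(\alpha+\beta)\,d\tau$ is finite.

\vskip .2 cm

Suppose that (ii) fails at $\xi$. By Proposition 4.1 the images of the
leaves of $\L_\xi$ converge to a geodesic, so some half-plane lies
beyond all of them. Each point of $\D$ is behind $g_\tau$ for large
$\tau$. By (a) its image is not in that half-plane, and (i) fails.

\vskip .2 cm

Suppose that (i) fails, and take $y\notin E(\D)$. For a leaf $g$ that
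misses $0$, let $H(g)$ be the open half-plane bounded by $g$ that does
not contain $0$. Let $\tilde H(g)$ be the corresponding side of
$\tilde g$. By (a), the leaves with $y\in\tilde H(g)$ form a chain
$\mathcal C$. With each leaf, $\mathcal C$ contains all leaves that
separate it from $0$.

We claim that $\mathcal C$ has no last leaf. Let $g\in\mathcal C$. If
leaves accumulate on $g$ from within $H(g)$, then some of them belong
to $\mathcal C$, by continuity. Otherwise $g$ is a side of a gap
$G\subset H(g)$. Then $\tilde H(g)$ is the union of $E(G)$ and of the
sets $\tilde g'\cup\tilde H(g')$ over the other sides $g'$ of $G$.
Since $y$ is not in the image of $E$, some $g'$ belongs to
$\mathcal C$. This proves the claim. The same argument, applied to the
stratum of $0$, shows that $\mathcal C$ is not empty.

If the leaves of $\mathcal C$ converged to a geodesic, it would be a
leaf $g$ with $y\in\tilde g\cup\tilde H(g)$, hence a last leaf of
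$\mathcal C$. So they leave every compact set. Their images separate
$E(0)$ from $y$, and therefore converge to a geodesic. In particular
$\tilde X_\tau$ is bounded. If $\mathcal C$ had finite mass, then
$A_\tau$ would be bounded by (\ref{ode}), and the leaves of
$\mathcal C$ would all meet a fixed compact set. Thus $\mathcal C$ has
infinite mass.

Proposition 4.1 now gives a half-plane model in which $\mathcal C$ is
in standard position and $\alpha+\beta$ is integrable. The point
$\xi=\infty$ lies in the shadow of every leaf of $\mathcal C$. So
$\mathcal C$ is an initial segment of $\L_\xi$ of infinite mass, which
forces $\mathcal C=\L_\xi$. Hence (ii) fails at $\xi$. $\Box$

\vskip .2 cm

As an illustration, let $\lambda(\tau)=2\log\tau$ for $\tau\geq4$.
Theorem 3 shows that $t\mu_\lambda$ defines an earthquake for every
$t>0$ except $t=1$.

\vskip .4 cm

\paragraph{\bf Proof of Theorem 4} To show (iv)$\implies$(iii) we
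prove a stronger statement. If $E_\mu$ is not an earthquake, then
along some unit speed geodesic ray $\gamma$ from $0$,
\begin{equation}\label{ray}
\int_0^\infty\exp\Big(-\frac12\,\mu\big(D(\gamma(t),1/4)\big)\Big)\,dt
<\infty .
\end{equation}
This suffices, because the bound in (iii) and the remark after Lemma
2.2 give $\mu(D(\gamma(t),1/4))\leq\omega(t+1/4)$.

\vskip .2 cm

By Theorem 3, condition (ii) fails at some $\xi$. Take the half-plane
model in which the ray from $0$ to $\xi$ is $\gamma(t)=ie^t$, and
write the leaves of $\L_\xi$ as $(-a(\tau),b(\tau))$. Let $P(t)$ and
$Q(t)$ be the lengths of the initial intervals
$\{\tau:a(\tau)\leq e^t/4\}$ and $\{\tau:b(\tau)<4e^t\}$. If
$Q(t)<\tau<P(t)$, then (\ref{dist}) gives
$$
\sinh d(ie^t,g_\tau)\leq\max(ae^{-t},e^t/b)\leq1/4 .
$$
So $\mu(D(\gamma(t),1/4))\geq P(t)-Q(t)$. Write
$e^{-P}=\int_P^\infty e^{-\tau}d\tau$ and
$e^Q=1+\int_0^Qe^\tau d\tau$. By Fubini's theorem,
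$$
\int_0^\infty e^{t-P(t)}\,dt\leq4\int_0^\infty\alpha\,d\tau<\infty,
\qquad
\int_0^\infty e^{Q(t)-t}\,dt\leq1+4\int_0^\infty\beta\,d\tau<\infty .
$$
By the Cauchy--Schwarz inequality $e^{-(P-Q)/2}$ is integrable, which
proves (\ref{ray}).

\vskip .3 cm

We show (iii)$\implies$(iv). Suppose that $e^{-\omega/2}$ is
integrable, and put
$$
\lambda_0(\tau)=\tfrac12\,\omega(\tau/3)-1,\qquad
\lambda(\tau)=\inf_{0\leq s\leq\tau}
\Big(\lambda_0(s)+\frac{\tau-s}2\Big).
$$
The function $\lambda\leq\lambda_0$ is nondecreasing and
$\frac12$-Lipschitz. We have
$$
e^{-\lambda(\tau)}\leq\sum_{0\leq n\leq\tau}
e^{-\lambda_0(n)}e^{-(\tau-n-1)/2},
$$
where $n$ runs over integers, and $\sum e^{-\lambda_0(n)}<\infty$. So
$e^{-\lambda}$ is integrable. Choose $\tau_0>0$ such that
$\lambda(\tau)\geq0$ and $\tau-\lambda(\tau)-1\geq\tau/3$ for
$\tau\geq\tau_0$. Consider $\mu_\lambda$ on $[\tau_0,\infty)$, with
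$i$ as the center of the disk.

If $g_\tau$ is the last leaf that meets an arc $I$ of length $1$, then
$d(i,I)\geq\log a(\tau)-1\geq\tau/3$. By Lemma 4.2,
$$
\mu_\lambda(I)\leq2\lambda(\tau)+2\leq\omega(\tau/3)\leq
\omega(d(i,I)).
$$
On the other hand $\alpha=\beta=e^{-\lambda}$ is integrable, so (ii)
fails at $\xi=\infty$. By Theorem 3, $E_{\mu_\lambda}$ is not an
earthquake, and (iii) fails. $\Box$

\begin{thebibliography}{EMM}

\bibitem[BA]{BA} A. Beurling and L. Ahlfors, {\it The boundary
correspondence under quasiconformal mappings}, Acta Math. 96 (1956),
125--142.

\bibitem[EpM]{EpM} D. B. A. Epstein and A. Marden, {\it Convex hulls
in hyperbolic space, a theorem of Sullivan, and measured pleated
surfaces}, London Math. Soc. Lecture Note Ser. 111, 1987, 113--253.

\bibitem[EMM]{EMM} D. B. A. Epstein, A. Marden and V. Markovic, {\it
Complex earthquakes and deformations of the unit disk}, J.
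Differential Geom. 73 (2006), 119--166.

\bibitem[GHL]{GHL} F. P. Gardiner, J. Hu and N. Lakic, {\it Earthquake
curves}, Contemp. Math. 311, 2002, 141--195.

\bibitem[Hu]{Hu} J. Hu, {\it Earthquake measure and cross-ratio
distortion}, Contemp. Math. 355, 2004, 285--308.

\bibitem[HS]{HS} J. Hu and M. Su, {\it Thurston unbounded earthquake
maps}, Ann. Acad. Sci. Fenn. Math. 32 (2007), 125--139.

\bibitem[Le]{Le} M. Lehtinen, {\it The dilatation of Beurling--Ahlfors
extensions of quasisymmetric functions}, Ann. Acad. Sci. Fenn. Ser. A
I Math. 8 (1983), 187--191.

\bibitem[MS]{MS} H. Miyachi and D. \v Sari\'c, {\it A Fr\'echet
topology on measured laminations and earthquakes in the hyperbolic
plane}, arXiv:1006.0941.

\bibitem[RS]{RS} E. Reich and K. Strebel, {\it Extremal quasiconformal
mappings with given boundary values}, Contributions to Analysis,
Academic Press, 1974, 375--391.

\bibitem[Sa1]{Sa1} D. \v Sari\'c, {\it Real and complex earthquakes},
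Trans. Amer. Math. Soc. 358 (2006), 233--249.

\bibitem[Sa2]{Sa2} D. \v Sari\'c, {\it Bounded earthquakes}, Proc.
Amer. Math. Soc. 136 (2008), 889--897; arXiv:math/0610331.

\bibitem[Sa3]{Sa3} D. \v Sari\'c, {\it Circle homeomorphisms and
shears}, Geom. Topol. 14 (2010), 2405--2430.

\bibitem[St]{St} K. Strebel, {\it Quadratic Differentials}, Springer,
1984.

\bibitem[Th]{Th} W. Thurston, {\it Earthquakes in two-dimensional
hyperbolic geometry}, London Math. Soc. Lecture Note Ser. 112, 1986,
91--112.

\bibitem[VC]{VC} V. N. Vapnik and A. Ya. Chervonenkis, {\it On the
uniform convergence of relative frequencies of events to their
probabilities}, Theory Probab. Appl. 16 (1971), 264--280.

\end{thebibliography}

\end{document}
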